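# A central element proof of Vera's theorem on the categorified adjoint action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vera's categorification of the adjoint action of a quantum group rests on the injectivity of a map $ME_i\to E_iM$ of modules over a quiver Hecke algebra. We deduce this injectivity from the basis theorem in about a page: an explicit central element kills the kernel and acts injectively on the source. We also give a short direct proof of the resulting $\mathfrak{sl}_2$-action. The arguments work in every symmetrizable type and over every commutative ring.

## 1. Introduction

Fix a Cartan datum $(I,\cdot)$ with Cartan matrix $(c_{jl})$, a commutative ring $K$, and an index $i\in I$. Let $H_\beta$ be the quiver Hecke algebra of a weight $\beta\in Q^+$ of height $n$. Let $e\in H_\beta$ be the sum of the idempotents $1_\nu$ with $\nu_1=i$. Vera's category $\mathcal H[i]$ consists of the finitely generated graded modules killed by $e$.

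For an $H_\beta$-module $M$, let $LM$ and $EM$ be the $H_{\beta+i}$-modules induced by adding a strand of colour $i$ in position $1$ and in position $n+1$, respectively. Put
$$\mathcal EM=EM/H_{\beta+i}\,e\,EM,\qquad w=\langle i^\vee,\beta\rangle .$$
Vera numbers strands from right to left and writes these three modules as $ME_i$, $E_iM$ and $\mathrm{ad}_{E_i}(M)$. His main theorem is the following.

**Theorem A** ([V, Theorem 1.1]). *If $eM=0$, there is an exact sequence, natural in $M$,*
$$0\longrightarrow q_i^{w}LM\xrightarrow{\ P\ }EM\longrightarrow \mathcal EM\longrightarrow 0,$$
*where $P$ is given by right multiplication by $\tau_1\cdots\tau_n$.*

His second main result, stated in detail in §5, is:

**Theorem B** ([V, Theorem 1.2]). *The functor $\mathcal E$ and its right adjoint define a 2-representation of $\mathfrak{sl}_2$ on $\mathcal H[i]$.*

### Previous work

The difficulty in Theorem A is the injectivity of $P$. The proofs known to me construct a homomorphism backwards, $EM\to LM$, and compute the composite.

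* Kang and Kashiwara introduced this method to prove the cyclotomic analogues of both theorems [KK, Theorems 4.7 and 5.2].
* Vera computes the composite for the modules $\mathrm{ad}_{E_i}^{(m)}(E_{j_r}\cdots E_{j_1})$, using nil Hecke calculus and a many-strand braid identity. He then proves that these modules generate $\mathcal H[i]$ as a Serre subcategory. That step needs preliminary versions of exactness and of the Leibniz rule.
* The shortest argument I can assemble from existing tools uses the R-matrices of [KKK]. The two R-matrices $LM\rightleftarrows EM$ compose to a polynomial with invertible leading coefficient, and one of them is a polynomial multiple of $P$. This avoids Vera's reduction to generators. It still needs the backward homomorphism, hence the braid relations for intertwiners, and it needs the comparison with $P$. For injectivity of renormalized R-matrices, see [M1].

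More recently, Murata [M2] constructed, over a field, parabolic 2-representations that include both the cyclotomic ones and Vera's.

### What is new

The theorems are Vera's, and the contribution here is their proof. For Theorem A it runs as follows.

1. The map $P$ is visibly bijective on the parts cut out by $e$, so $e$ kills $\ker P$.
2. The ideal generated by $e$ contains an explicit central element $Z$, so $Z$ kills $\ker P$.
3. The element $Z$ acts injectively on $LM$.

This needs no backward map, no braid relation for intertwiners, and no reduction to special modules. The only result quoted is the basis theorem. The whole proof is in §3.

The remaining sections are complements. Section 4 deduces exactness and the Leibniz rule. Section 5 proves Theorem B for all modules at once. Section 6 shows that the same argument proves the exact sequence of Kang and Kashiwara.

Several ingredients are borrowed, and are reproved here. The intertwiners are those of [KKK]. The map $P$, and the fact that the summands of $Z$ lie in the ideal generated by $e$, are in [V, §§4.1–4.2]. Both [KK] and [V] conclude, as we do, from the injectivity of multiplication by a monic polynomial. Section 5 starts from the Mackey decomposition, as they do. Its Laurent series are modelled on the bubble generating functions in [SVV, BSW].

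## 2. Notation and the basis theorem

The algebra $H_\beta$ has the following generators:

* orthogonal idempotents $1_\nu$ with sum $1$, indexed by the words $\nu=\nu_1\cdots\nu_n$ of weight $\beta$;
* elements $x_1,\dots,x_n$ that commute with each other and with the $1_\nu$;
* *crossings* $\tau_1,\dots,\tau_{n-1}$.

The remaining relations, for $g\in K[x_1,\dots,x_n]$, are
$$\tau_k1_\nu=1_{s_k\nu}\tau_k,\qquad \tau_k\tau_l=\tau_l\tau_k\ \ (|k-l|>1),\qquad \tau_k^21_\nu=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})1_\nu, \tag{1}$$
$$\big(\tau_kg-(s_kg)\tau_k\big)1_\nu=\delta_{\nu_k,\nu_{k+1}}\frac{g-s_kg}{x_{k+1}-x_k}1_\nu, \tag{2}$$
$$(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)1_\nu=\delta_{\nu_k,\nu_{k+2}}\frac{Q_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})-Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})}{x_{k+2}-x_k}1_\nu. \tag{3}$$
Here $Q_{j,j}=0$ and $Q_{j,l}(u,v)=Q_{l,j}(v,u)$. For $j\ne l$, the polynomial $Q_{j,l}(u,v)$ has degree $-c_{jl}$ in $u$, with leading coefficient in $K^\times$.

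Under the usual homogeneity assumption on the $Q_{j,l}$, the algebra is graded by $\deg x_k1_\nu=\nu_k\cdot\nu_k$ and $\deg\tau_k1_\nu=-\nu_k\cdot\nu_{k+1}$. As in [V], the shift $q_i$ lowers degrees by $d_i=(i\cdot i)/2$. The maps in Theorems A and B are homogeneous, so we may ignore gradings when proving that they are injective or bijective. Modules are arbitrary unless stated otherwise.

In any $H_\beta$, let $e$ and $e'$ be the sums of the $1_\nu$ whose first letter, respectively last letter, is $i$. Both are $0$ if $\beta=0$.

Fix $\beta$ of height $n$, and write $A=H_\beta$ and $H=H_{\beta+i}$. There are algebra maps
$$\lambda:A[z]\to eHe,\qquad 1_\nu\mapsto1_{i\nu},\quad x_k\mapsto x_{k+1}e,\quad\tau_k\mapsto\tau_{k+1}e,\quad z\mapsto x_1e,$$
$$\mu:A[z]\to e'He',\qquad 1_\nu\mapsto1_{\nu i},\quad x_k\mapsto x_ke',\quad\tau_k\mapsto\tau_ke',\quad z\mapsto x_{n+1}e'.$$
By definition,
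$$LM=He\otimes_{A[z]}M[z],\qquad EM=He'\otimes_{A[z]}M[z]=He'\otimes_AM.$$
For $h\in H$ and $f\in M[z]$, we write $h\boxtimes f$ for $he\otimes f\in LM$, and $h\otimes f$ for $he'\otimes f\in EM$.

**Basis theorem** ([R, Theorem 3.7]; see also [KL]). *Choose a reduced expression for each $\omega\in\mathfrak S_n$. The elements $\tau_\omega x_1^{a_1}\cdots x_n^{a_n}1_\nu$ form a $K$-basis of $H_\beta$. A product of generators with at most $d$ crossings is a linear combination of those with $\ell(\omega)\le d$.*

Using minimal coset representatives in $\mathfrak S_{n+1}$, we obtain
$$LM=\bigoplus_{k=0}^{n}\tau_k\cdots\tau_1\boxtimes M[z],\qquad EM=\bigoplus_{k=1}^{n+1}\tau_k\cdots\tau_n\otimes M[z]. \tag{4}$$
Empty products are $1$, and each summand is a copy of $M[z]$. In particular, $L$ and $E$ are exact.

Put $T=\tau_1\cdots\tau_n$ and $T'=\tau_n\cdots\tau_1$. Call $s\in H$ *short* if it is a linear combination of products of generators with fewer than $n$ crossings. By the basis theorem, if $s$ is short, then $s\otimes f$ has no component in the summand $T\otimes M[z]$. Likewise, $s\boxtimes f$ has no component in $T'\boxtimes M[z]$.

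## 3. Proof of Theorem A

For a word $\nu$ of weight $\beta$, put
$$Q_\nu(z)=\prod_{k:\ \nu_k\ne i}Q_{i,\nu_k}(z,x_k),\qquad Z_\nu=\sum_{p:\ \nu_p=i}Q_\nu(x_p),\qquad Z_\beta=\sum_\nu Z_\nu1_\nu .$$
The leading coefficient of $Q_\nu(z)$ as a polynomial in $z$ lies in $K^\times$.

**Lemma 1.** *For every $\beta$, the element $Z_\beta$ is central and lies in $H_\beta eH_\beta$.*

*Proof.* We have $s_kZ_\nu=Z_{s_k\nu}$, so $Z_\beta$ is central by (1) and (2).

Define the intertwiner $\varphi_k$ by
$$\varphi_k1_\nu=\begin{cases}\tau_k1_\nu&\text{if }\nu_k\ne\nu_{k+1},\\ \big(\tau_k(x_k-x_{k+1})+1\big)1_\nu&\text{if }\nu_k=\nu_{k+1}.\end{cases}$$
Relations (1) and (2) give $\varphi_k\,g1_\nu=(s_kg)1_{s_k\nu}\,\varphi_k$ for every polynomial $g$. In the first case, $\varphi_k^21_\nu=Q_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})1_\nu$. In the second case, $\varphi_k^21_\nu=1_\nu$: with $y=x_k-x_{k+1}$, we have $\tau_ky\tau_k1_\nu=-2\tau_k1_\nu$, so $(\tau_ky+1)^21_\nu=1_\nu$.

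If $\nu_p=i$, it follows that
$$\varphi_{p-1}\cdots\varphi_1\;e\;\varphi_1\cdots\varphi_{p-1}1_\nu=\prod_{k<p,\ \nu_k\ne i}Q_{i,\nu_k}(x_p,x_k)\,1_\nu . \tag{5}$$
Indeed, $\varphi_1\cdots\varphi_{p-1}$ moves the letter $\nu_p$ to position $1$, so $e$ may be omitted. Then evaluate $\varphi_1^2,\varphi_2^2,\dots$ in turn, moving each resulting polynomial to the right.

The element $Q_\nu(x_p)1_\nu$ is a multiple of (5), so it lies in $H_\beta eH_\beta$. Sum over $\nu$ and $p$. ∎

*Proof of Theorem A.* Let $eM=0$.

**Step 1: the map.** For $k\ge2$, the idempotent $e$ commutes with $\tau_k\cdots\tau_n$, so it kills the $k$-th summand of $EM$ in (4). Also $eT=Te'$. Hence
$$eEM=T\otimes M[z],\qquad\text{and}\qquad es\otimes f=0\ \text{ for every short }s. \tag{6}$$

Let $g$ be one of the generators $1_\nu,x_k,\tau_k,z$ of $A[z]$. Sliding it through $T$ by (1)–(3) shows that $\lambda(g)T-T\mu(g)$ is short: the error terms from (2) have $n-1$ crossings, and the one from (3) has $n-2$. This difference also lies in $eH$. So (6) gives $\lambda(g)T\otimes f=T\otimes gf$. Therefore
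$$P:LM\to EM,\qquad P(h\boxtimes f)=hT\otimes f,$$
is a well-defined $H$-linear map. It is natural in $M$ and has degree $-i\cdot\beta=-d_iw$. By (6), its image is $HeEM$, so its cokernel is $\mathcal EM$.

**Step 2: $Z_{\beta+i}$ kills the kernel.** For $k\ge1$, we have
$$e\,\tau_k\cdots\tau_1\boxtimes f=\tau_k\cdots\tau_1\boxtimes ef=0.$$
Thus $eLM=1\boxtimes M[z]$. On this subspace $P$ is the map $1\boxtimes f\mapsto T\otimes f$, which is injective by (4). So $e$ kills the submodule $\ker P$. By Lemma 1, so does $Z_{\beta+i}$.

**Step 3: $Z_{\beta+i}$ is injective on $LM$.** Separating the term $p=1$ in $Z_{i\nu}$ gives
$$Z_{\beta+i}1_{i\nu}=\lambda\big((Q_\nu(z)+Z_\beta)1_\nu\big).$$
By Lemma 1, $Z_\beta M=0$ and $Z_{\beta+i}$ is central. Hence
$$Z_{\beta+i}(h\boxtimes f)=h\boxtimes Q_\nu(z)f\qquad\text{for }f\in1_\nu M[z].$$
So $Z_{\beta+i}$ acts on each direct summand $\tau_k\cdots\tau_1\boxtimes1_\nu M[z]$ of $LM$ by a polynomial in $z$ with invertible leading coefficient. This action is injective.

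Steps 2 and 3 give $\ker P=0$. ∎

## 4. Exactness and the Leibniz rule

Write $MN$ for the module induced from $M\otimes_KN$, with the strands of $N$ in the first positions, as in [V].

**Corollary 2.** *The functor $\mathcal E$ is exact on modules killed by $e$. If $eM=eN=0$ and $M$ has weight $\beta$, there is a natural exact sequence*
$$0\to q_i^w\,M\,\mathcal E(N)\to\mathcal E(MN)\to\mathcal E(M)\,N\to0 .$$

*Proof.* Exactness follows from Theorem A, the exactness of $L$ and $E$, and the snake lemma.

By the basis theorem, the words of $MN$ are shuffles of words of $M$ and of $N$. So $e(MN)=0$. The map $P_{MN}$ equals the composite
$$MNE_i\xrightarrow{\,MP_N\,}ME_iN\xrightarrow{\,P_MN\,}E_iMN,$$
because both send a generator $m\otimes m'\otimes1$ to $\tau_1\cdots\tau_{n+n'}(1\otimes m\otimes m')$. Here $n'$ is the height of the weight of $N$.

Theorem A, applied to the $A$-module $M\otimes_KN$, shows that $P_M\otimes_KN$ is injective. Induction is exact, so $P_MN$ is injective. The required sequence is now the exact sequence of cokernels of this composite. ∎

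## 5. Proof of Theorem B

### The data and the statement

For an $H$-module $N$, put $FN=e'N$. This is an $A[z]$-module through $\mu$, and in particular an $A$-module. On modules killed by $e$, the exact functor $F$ is right adjoint to $\mathcal E$. The unit is $\eta(m)=1\otimes m$ and the counit is $\varepsilon(h\otimes m)=hm$.

Both functors preserve $\mathcal H[i]$. The only point to check is finite generation of $FN$. It is finitely generated over $A[z]$ by the basis theorem, and it is killed by $\sum_\nu Q_\nu(z)1_\nu$ by (5). Hence it is finitely generated over $A$.

The functor $\mathcal E$ is induction between the quotient algebras $H_\beta/(e)$ and $H_{\beta+i}/(e)$. Right multiplication by $x_{n+1}$ and by $\tau_{n+1}$ defines $\mathsf x\in\mathrm{End}(\mathcal E)$ and $\mathsf t\in\mathrm{End}(\mathcal E^2)$. These satisfy the nil Hecke relations by (1)–(3). The map
$$\sigma=F\mathcal E\varepsilon\circ F\mathsf tF\circ\eta\mathcal EF:\ \mathcal EFM\to F\mathcal EM$$
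is given by $a\otimes m\mapsto\mu(a)\tau_n\otimes m$, for $a\in Ae'$ and $m\in e'M$.

Since $\mathcal E$ is exact, the only remaining axiom of a 2-representation [V, Definition 5.1] is the following.

**Proposition 3.** *If $eM=0$, the following maps are bijective:*
$$\rho_w=\big(\sigma,\ (F\mathsf x^k\circ\eta)_{0\le k<-w}\big):\ \mathcal EFM\oplus M^{\oplus(-w)}\to F\mathcal EM\qquad(w\le0),$$
$$\rho_w=\big(\sigma,\ (\varepsilon\circ\mathsf x^kF)_{0\le k<w}\big):\ \mathcal EFM\to F\mathcal EM\oplus M^{\oplus w}\qquad(w\ge0).$$

Vera normalizes $F$ by the shift $q_i^{1-w}$ in weight $w$. Then $\sigma$ has degree $0$, and the other components have degrees $d_i(1-|w|+2k)$. So the copies of $M$ occur with graded multiplicity $[\,|w|\,]_i$, as required.

### Proof of Proposition 3

**Step 1: a presentation of $F\mathcal EM$.** The formula for $\sigma$ also defines an $A$-linear map $\sigma:EFM\to FEM$, since $\tau_n$ commutes with $H_{\beta-i}$. By (4),
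$$FEM=\big(1\otimes M[z]\big)\oplus\bigoplus_{k\le n}\tau_k\cdots\tau_n\otimes(e'M)[z].$$
By (2), $\sigma$ sends $\tau_k\cdots\tau_{n-1}x_n^d\otimes m$ to $\tau_k\cdots\tau_n\otimes z^dm$ modulo $1\otimes M[z]$. Applying (4) to $EFM$, we obtain the Mackey isomorphism of $A$-modules
$$M[z]\oplus EFM\xrightarrow{\ \sim\ }FEM,\qquad(f,u)\mapsto1\otimes f+\sigma(u). \tag{7}$$
(If $i$ does not occur in $\beta$, then $FM=0$.)

Let $W=Ae\cdot FEM$. By (7),
$$V:=FEM/W=M[z]\oplus\mathcal EFM .$$
The projection $FEM\to F\mathcal EM$ has kernel $e'P(LM)$, which contains $W$. It induces a surjection
$$\pi:V\to F\mathcal EM,\qquad\pi(z^km,u)=(F\mathsf x^k\circ\eta)(m)+\sigma(u).$$

For $k<n$, we have
$$e'P(\tau_k\cdots\tau_1\boxtimes f)=\mu(\tau_k\cdots\tau_1e)\,(e'T\otimes f)\in W.$$
Consequently
$$e'P(s\boxtimes f)\in W\quad\text{for every short }s, \tag{8}$$
and $\ker\pi$ is the image of
$$\gamma:M[z]\to V,\qquad\gamma(f)=P(T'\boxtimes f)+W .$$

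**Step 2: a map to Laurent series.** Using (7), define $\Psi:FEM\to M((z^{-1}))$ by
$$\Psi(1\otimes f)=f,\qquad\Psi\big(\sigma(a\otimes m)\big)=a(z-x_n)^{-1}m=\sum_{k\ge0}(ax_n^km)\,z^{-k-1}.$$
This map is $A$-linear. It also commutes with $z$, because (2) gives
$$x_{n+1}\,\sigma(a\otimes m)=\sigma(a\otimes x_nm)+1\otimes am,$$
and $(z-x_n)^{-1}x_n+1=z(z-x_n)^{-1}$. Since $eM=0$, it kills $W$. On $V$ it is therefore given by
$$\Psi(f,u)=f+\sum_{k\ge0}\varepsilon(\mathsf x^ku)\,z^{-k-1}. \tag{9}$$

**Step 3: the composite $\Psi\gamma$.** Let $r$ be the multiplicity of $i$ in $\beta$, and put $D_\nu=\prod_{k:\,\nu_k=i}(z-x_k)$. We claim that
$$\Psi\gamma(f)=(-1)^r\,Q_\nu(z)\,D_\nu^{-2}\,f\qquad\text{for }f\in1_\nu M[z]. \tag{10}$$

Put $\Phi=\varphi_1\cdots\varphi_n$ and $\Phi'=\varphi_n\cdots\varphi_1$. Expand these products and move the factors $x_k-x_{k+1}$ using (2). Modulo short elements, this gives
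$$\Phi1_{\nu i}\equiv(-1)^r\,T\mu(D_\nu)1_{\nu i},\qquad\Phi'1_{i\nu}\equiv\mu(D_\nu)T'1_{i\nu}.$$
Both sides of the first congruence lie in $eH$, and both sides of the second lie in $e'H$. By (6) and (8), respectively,
$$\Phi\otimes f=(-1)^rP(1\boxtimes D_\nu f),\qquad\Psi P(\Phi'\boxtimes f)=D_\nu\,\Psi\gamma(f).$$
Now use (5) with $p=n+1$, together with $\Phi'\lambda(D_\nu)=\mu(D_\nu)\Phi'$:
$$1\otimes Q_\nu(z)f=\Phi'\Phi\otimes f=(-1)^rP(\Phi'\boxtimes D_\nu f)=(-1)^r\mu(D_\nu)P(\Phi'\boxtimes f).$$
Applying $\Psi$ gives $Q_\nu(z)f=(-1)^rD_\nu^2\,\Psi\gamma(f)$. The monic polynomial $D_\nu$ acts invertibly on $M((z^{-1}))$, so (10) follows.

**Step 4: truncation.** Let $\psi:V\to z^{-w}M[z]$ be $\Psi$ followed by deletion of all powers $z^k$ with $k<-w$.

The polynomial $Q_\nu(z)$ has degree $2r-w$. So the leading term of the multiplier in (10) is a unit of $K$ times $z^{-w}$. Hence $\psi\gamma:M[z]\to z^{-w}M[z]$ is triangular with invertible diagonal, and is bijective. It follows that $\psi$ is surjective and $V=\operatorname{im}\gamma\oplus\ker\psi$. By Step 1,
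$$\pi:\ker\psi\xrightarrow{\ \sim\ }F\mathcal EM. \tag{11}$$

If $w\le0$, then (9) gives $\ker\psi=\bigoplus_{0\le k<-w}z^kM\oplus\mathcal EFM$. The isomorphism (11) is then $\rho_w$.

If $w\ge0$, put $\Gamma=(\varepsilon\circ\mathsf x^kF)_{0\le k<w}:\mathcal EFM\to M^{\oplus w}$. By (9), $\psi=\mathrm{id}_{M[z]}\oplus\Gamma$. So $\Gamma$ is surjective, and (11) says that $\sigma$ maps $\ker\Gamma$ bijectively onto $F\mathcal EM$. Thus $\rho_w=(\sigma,\Gamma)$ is bijective.

This proves Proposition 3 and Theorem B. ∎

Formula (10) also shows that the action is integrable.

**Corollary 4.** *If $s_i\beta\notin Q^+$, then $H_\beta/(e)=0$. In particular, $\mathcal E$ is locally nilpotent.*

*Proof.* The hypothesis says that $r<w$. Let $eM=0$. The element $D=\sum_\nu D_\nu1_\nu$ is central in $A[z]$ by (1) and (2), and $De'$ is divisible by $z-x_n$. Hence $D\Psi(V)\subseteq M[z]$.

For $m\in1_\nu M$, formula (10) now shows that $Q_\nu(z)D_\nu^{-1}m$ is a polynomial in $z$. Its coefficient of the negative power $z^{r-w}$ is a unit times $m$, so $m=0$. Thus $M=0$.

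Finally, replacing $\beta$ by $\beta+ki$ decreases $r-w$ by $k$. ∎

## 6. The cyclotomic exact sequence

The proof in §3 needs only small changes in the cyclotomic setting.

**Proposition 5.** *Let $\chi\in K[u]$ be monic, and put $\mathbf e=\chi(x_1)e$. If $\mathbf eM=0$, then $P_\chi(h\boxtimes f)=h\mathbf eT\otimes f$ defines an injective homomorphism $LM\to EM$ with image $H\mathbf eEM$.*

*Proof.* The element $\mathbf e$ commutes with $\lambda(A[z])$ and kills the summands of $EM$ with $k\ge2$. So Step 1 of §3 shows that $P_\chi$ is well defined and has the stated image.

The component of $P_\chi(1\boxtimes f)$ in $T\otimes M[z]$ is $T\otimes\chi(z)f$. Hence $P_\chi$ is injective on $1\boxtimes M[z]$. By (2),
$$\mathbf e\tau_1\boxtimes f\equiv\tau_1\boxtimes\mathbf ef=0\pmod{1\boxtimes M[z]}.$$
The crossings $\tau_2,\dots,\tau_n$ commute with $\mathbf e$ and preserve $1\boxtimes M[z]$. Thus $\mathbf eLM\subseteq1\boxtimes M[z]$, and so $\mathbf e$ kills $\ker P_\chi$.

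Now replace $Q_\nu(z)$ by $\chi(z)Q_\nu(z)$ in the definition of $Z$. The new element is central as before. Replacing $e$ by $\mathbf e$ in (5) multiplies the right side by $\chi(x_p)$, so the new element lies in the ideal generated by $\mathbf e$. It therefore kills both $M$ and $\ker P_\chi$. As in Step 3 of §3, it acts on $LM$ by the polynomials $\chi(z)Q_\nu(z)$, hence injectively. So $\ker P_\chi=0$. ∎

If $M$ is a module over a cyclotomic quotient, then (4) shows that the cyclotomic relations of the colours $j\ne i$ already hold on $EM$. Taking $\chi$ to be the cyclotomic polynomial of colour $i$, the cokernel of $P_\chi$ is the cyclotomic induction of $M$. This is the exact sequence of [KK, Theorem 4.7].
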